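\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Ho}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\rh}{\mathit{R}\mathcal{H}\mathit{om}}
\newcommand{\iso}{\stackrel{\sim}{\to}}
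\newenvironment{pf}{\par\noindent\textbf{Proof.}\ }{\hfill$\Box$\par\medskip}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{es}[teo]{Example}

\title{\bf THE CAUCHY-KOWALEVSKAYA-KASHIWARA THEOREM FOR ARBITRARY GROWTH CONDITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Cauchy-Kowalevskaya-Kashiwara theorem for arbitrary growth
conditions at the boundary of an arbitrary open set of initial data, with no
loss in the order of growth. It holds on lenses whose aperture is given by the
characteristic variety. We show that this aperture is optimal and that the non
characteristic hypothesis is necessary. The known theorems for tempered and
Whitney holomorphic functions on the subanalytic site follow.
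\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\M$ be a coherent $\D$-module on a complex manifold $X$ and let
$f:Y\hookrightarrow X$ be a non characteristic submanifold. Kashiwara
\cite{Ka70} proved that the holomorphic solutions of $\M$ along $Y$ are, in all
cohomological degrees, those of the induced system $\M_Y$. The subanalytic
sheaves of \cite{KS01} made it possible to ask the same question for functions
with prescribed behaviour at the boundary. Prelli constructed specialization and
microlocalization for these sheaves, and deduced the isomorphism
\begin{equation}\label{prelli}
f^{-1}\rh_{\rho_!\D_X}(\rho_!\M,\OO^\lambda_X)\iso
\rh_{\rho_!\D_Y}(\rho_!\M_Y,\OO^\lambda_Y)
\end{equation}
for tempered and Whitney holomorphic functions (\cite[Theorem 8.2.2]{Pr07}, see
also \cite{Pr08}). His proof goes through the computation of the microsupport of
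the solutions, which in the tempered case is due to \cite{KS03}. Further initial
value theorems for tempered or Whitney solutions, under Levi type conditions,
are found in \cite{KMS,MF08} and recently in \cite{Sa26}.

These statements allow an unspecified loss. A tempered function has no fixed
order, and a subanalytic neighborhood of an open set $U\subset Y=\{t=0\}$ may be
as thin as $\{|t|<d(x)^N\}$, where $d$ is the distance to $Y\setminus U$.
Guillermou and Schapira \cite{GS16} have constructed sheaves of functions with a
fixed order of growth, or with Gevrey growth, and for these one cannot replace
$d$ by $d^N$. For determined systems, estimates by a fixed power of the distance
go back to Nagumo \cite{Na41} (see also \cite{Wa85}). For general systems
without growth conditions, the domain of existence was studied by D'Agnolo
\cite{DA93}, after Hamada, Leray and Takeuchi \cite{HLT}. We know of no version
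of \eqref{prelli} without loss for general systems.

We prove such a version here. Let $U$ be any bounded open subset of $Y$ and
consider the lens $\Omega_c=\{|t|<c\,d(x)\}$. Suppose that over
$\overline\Omega_c$ the characteristic variety contains no covector
$\tau\,dt+\xi\,dx$ with $|\xi|<c|\tau|$. Then restriction from $\Omega_c$ to $U$
is a quasi-isomorphism of solution complexes \emph{for every growth condition}
(Theorem \ref{main}). A growth condition is any class of majorants which is
stable under sums and local suprema. This includes each exact order $O(d^{-s})$,
weighted Bergman and Hardy conditions, and Gevrey growth. H\"older and Whitney
regularity are also covered (Theorem \ref{reg}). Conversely, a single
characteristic covector with $|\xi|<c|\tau|$ at a point of $Y$ makes the
statement false, already for bounded functions and a semialgebraic $U$ (Theorem
\ref{conv}). Thus, unlike the classical theorem, the theorem without loss
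characterizes non characteristic submanifolds.

For the proof we regard functions with growth as sections of ordinary sheaves on
Samuel's compactification \cite{Sa48} for the metric $|dz|/d$. This space is
laminated by complex balls, and we apply the microlocal theory of \cite{KS90} on
each leaf. Reading uniform estimates on limits along ultrafilters is the idea of
the method of limit operators \cite{RRS}. The reduction to one operator is a
graded form of Kashiwara's argument, and the estimate for one operator follows
Nagumo and Bony-Schapira \cite{BS76}.\\

The paper is divided as follows.

{\bf Section 1} collects what we need on microsupports and filtered systems.

{\bf Section 2} introduces growth conditions and the solution complexes.

{\bf Section 3} realizes them as sheaves on the compactification.

{\bf Section 4} bounds the microsupport on the leaves and deduces a propagation
theorem.

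{\bf Section 5} contains the main theorem, its consequences for subanalytic
sheaves, and its converse.

The {\bf Appendix} proves two lemmas of Whitney type.

\section{Review on microsupport and filtered systems}

We write $z=(t,x)\in\CC^n=\CC^\ell\times\CC^{n-\ell}$, with $0<\ell<n$, and
$Y=\{t=0\}$. Let $X\subset\CC^n$ be open. Norms are Euclidean, and a covector
$\zeta=(\tau,\xi)$ is identified with the real covector
$\re\langle\zeta,dz\rangle$. We will often use the following form of the
Mittag-Leffler argument: if the maps in a tower of complexes are surjective
quasi-isomorphisms, then the projective limit is quasi-isomorphic to each term.

\subsection{Microsupport}

Let $B$ be open in a real vector space and let $F\in D^b(\CC_B)$. We use these
results of \cite{KS90}.
\begin{itemize}
\item[(S1)] (Proposition 5.1.1.) Let $\gamma$ be a closed convex cone such that
the covector $\zeta\ne0$ is negative on $\gamma\setminus\{0\}$. Let
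$H=\{w;\,\zeta(w-w_0)\ge-\eta\}$ with $\eta>0$. Suppose that for all $a$ near
$w_0$ we have $H\cap(a+\gamma)\subset B$ and
$\RG(H\cap(a+\gamma);F)\iso\RG(\partial H\cap(a+\gamma);F)$. Then
$(w_0,\zeta)\notin SS(F)$.
\item[(S2)] (Proposition 5.4.14.) Let $g$ be smooth with $g(w)=0$,
$dg(w)\neq0$ and $\pm dg(w)\notin SS(F)$. Then
$SS(F_{\{g\le0\}})\subset SS(F)+\R\,dg$ over $w$.
\item[(S3)] (Propositions 5.4.4 and 5.4.5.) The pull-back of $F$ to
$B\times\R_s$ has microsupport $SS(F)\times T^*_\R\R$. If $G\in
D^b(\CC_{B\times\R})$ has support proper over $\R$ and $SS(G)$ contains no
nonzero multiple of $ds$, then the direct image of $G$ on $\R$ has constant
cohomology sheaves.
\item[(S4)] (Theorem 11.3.3.) The complex of holomorphic solutions of a coherent
$\D$-module has the characteristic variety as its microsupport.
\end{itemize}

The next statement is a variant of the microlocal Morse lemma (compare the
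lenses of \cite{GV}).

\begin{lem}\label{lens}
Let $g,\theta$ be smooth real functions on $B$, with $\theta\ge0$ of compact
support, and let $C=\{w\in\supp\theta;\,0\le g\le\theta\}$. Suppose that
$\pm d(g-s\theta)(w)$ is nonzero and not in $SS(F)$, for all $w\in C$ and
$s\in[0,1]$. Then $\RG_c(\{0<g\le\theta\};F)=0$.
\end{lem}
\begin{pf}
On $B\times\R$ put $g'=g-\theta\sin^2s$ and $Z=\{g>0,\ g'\le0\}$, and let $F'$
be the pull-back of $F$. Then $F'_Z$ is supported in $C\times\R$, and there is a
triangle
$F'_Z\to F'_{\{g'\le0\}}\to F'_{\{g\le0\}}\stackrel{+}{\to}$. By (S2), each
element of $SS(F'_Z)$ is $\zeta+\lambda\,dg'$ or $\zeta+\lambda\,dg$, with
$\zeta\in SS(F)$ and $\lambda\in\R$. If its component in $T^*B$ vanishes, then
$\lambda=0$ by hypothesis, and the element is zero. By (S3) the direct image of
$F'_Z$ on $\R$ is constant. Its stalk at $0$ is zero, and its stalk at $\pi/2$
is the complex in the statement.
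\end{pf}

\subsection{Filtered systems}

\begin{df}
A filtered system $\PP$ on $X$ consists of disjoint finite sets
$I_0,\dots,I_r$, integers $m_i\ge0$, and holomorphic differential operators
$P_{ji}$ of order at most $m_j-m_i$, for $i\in I_q$ and $j\in I_{q+1}$, which
form a complex $\OO^{I_0}\to\dots\to\OO^{I_r}$. Let $\sigma_{ji}(z,\zeta)$ be
the symbol of order $m_j-m_i$ of $P_{ji}$. We denote by $\Char\PP$ the set of
$(z,\zeta)$ at which the complex
$0\to\CC^{I_0}\to\dots\to\CC^{I_r}\to0$ with matrices $\sigma(z,\zeta)$ is not
exact.
\end{df}

The set $\Char\PP$ is closed and $\CC^\times$-conic. A coherent module $\M$ with
a good filtration has, locally, a finite filtered free resolution (see
\cite{Ka03}). After a shift of the filtration this is a filtered system, and
$\Char\PP=\Char\M$. We say that $Y$ is non characteristic at $y\in X\cap Y$ if
$(y;\tau,0)\notin\Char\PP$ for all $\tau\ne0$.

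Fix $z_0\in X$ and let $R=\bigoplus_mh^mF_m\D_{X,z_0}$ be the Rees ring. It is a
graded Noetherian domain with $R/hR=\OO_{X,z_0}[\zeta]$. A germ of filtered
system is the same as a complex $L$ of finite free graded left $R$-modules:
$L_q$ has basis $(e_i)_{i\in I_q}$, with $e_i$ of degree $m_i$, and the
differential is $e_j\mapsto\sum_ih^{m_j-m_i}P_{ji}e_i$.

\begin{lem}\label{dev}
Let $(z_0,\zeta_0)\notin\Char\PP$. Let $\Sigma$ be the set of homogeneous
elements of $R$ whose class modulo $h$ does not vanish at $(z_0,\zeta_0)$.
\begin{itemize}
\item[(i)] Each homogeneous element of $H_q(L)$ is killed by an element of
$\Sigma$.
\item[(ii)] There is a finite set $\Sigma_0\subset\Sigma$ with the following
property. If a morphism of $R$-modules $Q\to Q'$ induces isomorphisms on the
kernel and on the cokernel of every $P\in\Sigma_0$, then
$\Ho_R(L,Q)\to\Ho_R(L,Q')$ is a quasi-isomorphism.
\end{itemize}
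\end{lem}
\begin{pf}
(i) Call a finitely generated graded module \emph{small} if it has the property
in (i). Since $\Sigma$ is multiplicative, small modules are stable under
subquotients and extensions. By Nakayama's lemma the localization of $L/hL$ at
$(z_0,\zeta_0)$ is exact, so $H_q(L/hL)$ is small. Put $N=H_q(L)$. Then $N/hN$
embeds in $H_q(L/hL)$ and is small.

Let $T\subset N$ be the submodule of elements killed by a power of $h$. We have
$T/hT\subset N/hN$. The filtration $h^jT$ is finite and its graded pieces are
quotients of shifts of $T/hT$. Hence $T$ is small. The quotient $N/T$ is the
Rees module of a $\D_{X,z_0}$-module $M$ with a good filtration, and
$\operatorname{gr}M$ is a quotient of $N/hN$. So $(z_0,\zeta_0)\notin\Char M$.
For $u\in M$ we have $\Char(\D u)\subset\Char M$, so $u$ is killed by an
operator whose principal symbol does not vanish at $(z_0,\zeta_0)$. Hence $N/T$
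is small, and so is $N$.

(ii) A small module is a quotient of a finite sum of shifts of modules $R/RP$
with $P\in\Sigma$. These are small by (i), applied to the system defined by $P$.
Thus each $H_q(L)$ has a left resolution, possibly infinite, by such sums. Let
$\Sigma_0$ consist of the elements $P$ occurring in degrees $\le r$ of these
resolutions.

Suppose that every $P\in\Sigma_0$ is bijective on a module $Q''$. Then
$\operatorname{Ext}^j_R(R/RP,Q'')=0$ for all $j$, and by dimension shifting
$\operatorname{Ext}^j_R(H_q(L),Q'')=0$ for $j\le r$. So the complex
$\Ho_R(L,Q'')$, which lies in degrees $0,\dots,r$, is exact. Now the hypothesis
of (ii) says that $P$ is a quasi-isomorphism of the two-term complex $Q\to Q'$.
We may therefore take for $Q''$ the kernel and the cokernel of $Q\to Q'$, and
the assertion follows.
\end{pf}

Setting $h=1$ in (i) and using (S4), we get
\begin{equation}\label{classical}
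SS(\OO^{I_0}\to\dots\to\OO^{I_r})\subset\Char\PP\cup T^*_XX.
\end{equation}

\subsection{The induced system}

Let $z_0\in X\cap Y$ and let $R_Y$ be the Rees ring of $Y$ at $z_0$. The complex
$L_Y=L/\sum_jt_jL$ is free over $R_Y$, with basis $(h\partial_t)^\alpha e_i$ of
degree $m_i+|\alpha|$. If $\PP$ resolves $\M$, then $L_Y$ at $h=1$ represents
$\M_Y$. The basis elements of degree $\le k$ span a subcomplex $L_Y^k$, which is
a filtered system on $X\cap Y$. We have
$$L^k_Y/L_Y^{k-1}=R_Y\otimes_{\OO_Y}G^k,$$
where $G^k$ is the part of degree $k$ of the complex of graded
$\OO_Y[\tau]$-modules with matrices $\sigma(0,x;\tau,0)$.

\begin{lem}\label{trunc}
Suppose that $Y$ is non characteristic at each point of a compact set
$K\subset X\cap Y$. For all large $k$, the complex $G^k$ is exact near $K$, and
$L^k_Y\to L_Y$ is a homotopy equivalence at each $z_0\in K$. If $\ell>1$ and
$X'=\{t_1=0\}$, then $Y\subset X'$ is non characteristic for $L^k_{X'}$ at
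$z_0$.
\end{lem}
\begin{pf}
Near $K$ the homology of $\bigoplus_kG^k$ consists of coherent graded
$\OO_Y[\tau]$-modules supported in $\{\tau=0\}$. By the Nullstellensatz and
compactness it vanishes in large degrees. So $L^k_Y\to L_Y$ is a
quasi-isomorphism of bounded complexes of free modules, hence a homotopy
equivalence.

This also applies to $X'$. Consequently the fiber of $L^k_{X'}/hL^k_{X'}$ at
$(z_0;\tau',0)$ is homotopy equivalent to the complex of free
$\CC[\tau_1]$-modules with matrices $\sigma(z_0;\tau_1,\tau',0)$. If
$\tau'\ne0$, the latter is exact at every value of $\tau_1$, hence exact.
\end{pf}

\section{Holomorphic functions with arbitrary growth}

\subsection{Growth conditions}

A \emph{scale} is a $1$-Lipschitz function $\delta:Y\to[0,\infty)$ such that
$U=\{\delta>0\}$ is bounded and nonempty. The main example is
$d_U=\operatorname{dist}(\cdot,Y\setminus U)$, for a bounded open set $U$. We
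always have $\delta\le d_U$. We write $\delta(t,x)=\delta(x)$.

\begin{df}
A growth condition for $\delta$ is a set $\ga$ of locally bounded functions
$U\to[0,\infty)$, containing those with compact support, such that:
\begin{itemize}
\item[(G1)] if $a,a'\in\ga$ and $0\le b\le a+a'$, then $b\in\ga$;
\item[(G2)] if $a\in\ga$, then
$a^*(x)=\sup\{a(y);\,|y-x|\le\delta(x)/2\}$ belongs to $\ga$.
\end{itemize}
\end{df}

\begin{es}\rm
Let $\omega>0$ be continuous on $U$, with $\omega(y)/\omega(x)$ bounded above
and below for $|y-x|\le\delta(x)/2$. For instance $\omega=\delta^{-s}$ with
$s\in\R$. The following are growth conditions.
\begin{itemize}
\item[(i)] The functions which are $O(\omega)$, or $o(\omega)$ as $\delta\to0$.
\item[(ii)] Tempered growth ($O(\delta^{-N})$ for some $N$), rapid decay
($O(\delta^N)$ for all $N$), and Gevrey growth ($O(e^{C\delta^{-s}})$ for some,
or for all, $C>0$).
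\item[(iii)] The functions with
$\sum_j\int_{B_j}\omega\cdot\sup_{B_j}a^p<\infty$, where $0<p<\infty$ and the
$B_j$ are the Whitney balls of the Appendix. For holomorphic $u$, the condition
$|u|\in\ga$ means $u\in L^p(\omega\,dx)$, by the mean value inequality.
\item[(iv)] For a Lipschitz domain $U$ and $\delta=d_U$, the functions whose non
tangential maximal functions of all apertures are in $L^p(\partial U)$. This is
the Hardy condition.
\end{itemize}
\end{es}

\subsection{Complexes of solutions}\label{complexes}

Fix $\delta$ and $\ga$. The \emph{lens of aperture} $c>0$ is
$\Omega_c=\{(t,x);\,|t|<c\,\delta(x)\}$. For an integer $m\ge0$ consider the
following condition on a smooth function $u$, where $\nabla^k$ stands for all
real derivatives of order $k$:
\begin{equation}\label{est}
\text{for each $k\ge0$ there is $a\in\ga$ with }
|\nabla^ku|\le\delta(x)^{-m-k}a(x).
\end{equation}
Let $E_m(\Omega_c)$ be the space of smooth functions on $\Omega_c$ which satisfy
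\eqref{est} on $\Omega_{c'}$ for each $c'<c$. Let $E_m(U)$ be the space of
smooth functions satisfying \eqref{est} on $U$. Assume that
$\overline\Omega_c\subset X$. Since $\delta$ is bounded, an operator of order
$\le j$ on $X$ sends $E_m(\Omega_c)$ to $E_{m+j}(\Omega_c)$.

\begin{df}\label{sol}
(i) $\Sol^\ga(\PP;\Omega_c)$ is the total complex, for the differentials $\PP$
and $\bar\partial$, whose term of bidegree $(q,p)$ consists of the families
$(u_i)_{i\in I_q}$ of $(0,p)$-forms with coefficients in $E_{m_i+p}(\Omega_c)$.

(ii) $\Sol^\ga(\PP_Y;U)$ is defined in the same way with formal series
$u_i=\sum_\alpha t^\alpha u_{i\alpha}(x)$, where $u_{i\alpha}$ is a $(0,p)$-form
on $U$ with coefficients in $E_{m_i+|\alpha|+p}(U)$.

(iii) The morphism $\res:\Sol^\ga(\PP;\Omega_c)\to\Sol^\ga(\PP_Y;U)$ sends $u$
to $\sum_\alpha t^\alpha(\partial_t^\alpha u)|_Y/\alpha!$, where $|_Y$ is the
pull-back of forms.
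\end{df}

The shifts are those of the filtered Dolbeault complex of \cite{GS16}. The
complex (ii) is the solution complex of the induced system $L_Y$, with its
natural degrees. For example, let $\ell=1$ and let $\PP$ be one non
characteristic operator $P$ of order $m$. In degree $0$, $\res$ compares the
holomorphic solutions of $Pu=0$ with $|u|\le a$ and the holomorphic Cauchy data
$(u_j)_{j<m}$ with $|u_j|\le\delta^{-j}a$, where $a$ ranges over $\ga$.

Let $J^k(U)$ be the quotient of $\Sol^\ga(\PP_Y;U)$ obtained by keeping only the
terms with $m_i+|\alpha|\le k$. It is the solution complex of $L^k_Y$.

\begin{lem}\label{jets}
If $Y$ is non characteristic on $\overline U$, then
$\Sol^\ga(\PP_Y;U)\to J^k(U)$ is a quasi-isomorphism for large $k$.
\end{lem}
\begin{pf}
The kernel of the surjection $J^k(U)\to J^{k-1}(U)$ is a double complex. Its
rows are sums of copies of the transpose of $G^k$, with coefficients in
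$E_{k+p}(U)$. For large $k$, Lemma \ref{trunc} shows that $G^k$ has a
contracting homotopy whose entries are smooth near $\overline U$. So the rows
are exact. Finally $\Sol^\ga(\PP_Y;U)=\varprojlim J^k(U)$.
\end{pf}

\section{Sheaves on the uniform compactification}

\subsection{Charts and leaves}

Let $W=\CC^\ell\times U$. A function $g$ on $W$ is \emph{uniformly continuous}
if $g(z)-g(z')\to0$ uniformly as $|z-z'|/\delta(z)\to0$. Let $\widehat W$ be the
spectrum of the $C^*$-algebra of bounded uniformly continuous functions. It is a
compact Hausdorff space in which $W$ is open and dense. The inclusion of $W$ in
$\CC^n$ and the function $|t|/\delta$ extend to continuous maps
$$\pi:\widehat W\to\CC^n\cup\{\infty\},\qquad\varphi:\widehat W\to[0,\infty],$$
because their composites with compactly supported continuous functions are
uniformly continuous. We put $\widehat X=\pi^{-1}(X)$.

The set $\widehat U=\{\varphi=0\}$ is the closure of $U$. Indeed, a continuous
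function on $\widehat W$ which vanishes on $U$ is small on $\{\varphi<r\}$ for
small $r$, by uniform continuity. Hence it vanishes on $\widehat U$.

Call $S\subset W$ \emph{sparse} if the balls $B(z,\delta(z)/2)$, $z\in S$, are
disjoint. Let $B$ be the open unit ball of $\CC^n$ and put $\eps_z=\delta(z)/4$.
The map
$$S\times B\to W,\qquad(z,w)\mapsto z+\eps_zw$$
is an open embedding. The bounded uniformly continuous functions which vanish
outside its image form a closed ideal. By Ascoli's theorem they are the
relatively compact families in $C_0(B)$ indexed by $S$. So this ideal is
$C_0(\beta S\times B)$, where $\beta S$ is the space of ultrafilters on $S$.
Thus $\beta S\times B$ is an open subset of $\widehat W$. We call it a
\emph{chart} with centers $S$, and we call each $\{\gu\}\times B$ a \emph{leaf}.

For any $A\subset W$, Lemma \ref{cover} gives finitely many sparse sets
$S\subset A$ such that the compact sets $\beta S\times\frac12\overline B$ cover
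$A$. Hence the closure of $A$ in $\widehat W$ is covered by finitely many charts
with centers in $A$.

We only use charts with $S$ relatively compact in $X$, except for constructing
partitions of unity. If $\gu$ is principal, the leaf is a ball in $W$. Otherwise
$\eps_z\to0$ along $\gu$, since the balls are disjoint and lie in a bounded set.
Then $\pi$ is constant on the leaf, with value $z_0=\lim_\gu z\in X$, and we
speak of a \emph{leaf at infinity over} $z_0$.

Call a smooth function $\theta$ on an open subset of $W$ \emph{regular} if
$\delta^k\nabla^k\theta$ is bounded for each $k\ge0$. On a leaf it induces a
smooth function, namely the limit in $C^\infty$ of $\theta(z+\eps_zw)$ along
$\gu$. The functions $1_{S'}(z)g(w)$, with $S'\subset S$ and
$g\in C_c^\infty(B)$, are regular on $W$. It follows that every open covering of
$\widehat W$ has a finite regular partition of unity.

\subsection{Restriction to a leaf}

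For $V\subset\widehat W$ open, let $\E_m(V)$ be the space of smooth functions on
$V\cap W$ which satisfy \eqref{est} on $K\cap W$ for every compact $K\subset V$.
By (G1) this is a sheaf. It is soft, since regular functions act on it. Its
restriction to $W$ is the sheaf of smooth functions. Using $\E_m$ in Definition
\ref{sol}(i), we obtain a bounded complex $\Sh$ of $c$-soft sheaves on
$\widehat X$, and
\begin{equation}\label{sections}
\Gamma(\{\varphi<c\};\Sh)=\Sol^\ga(\PP;\Omega_c).
\end{equation}

Fix a leaf at infinity $\{\gu\}\times B$ over $z_0$. For a compact set
$K\subset B$, let $\F(K)$ be the space of families $(u_z)_{z\in S'}$, with
$S'\in\gu$, of holomorphic functions on a common neighborhood $V$ of $K$, such
that
\begin{equation}\label{fam}
\sup_V|u_z|\le a(x)\qquad(z=(t,x)\in S')
\end{equation}
for some $a\in\ga$. Families are identified if they agree after shrinking $S'$
and $V$. The Rees ring $R$ at $z_0$ acts on $\F(K)$: the element $h^mP$ acts on
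$u_z$ by
\begin{equation}\label{act}
\eps_z^m\,P(z+\eps_zw,\eps_z^{-1}\partial_w).
\end{equation}
The coefficients of these operators are uniformly bounded on $B$, for $z$ in a
set belonging to $\gu$.

\begin{lem}\label{leaf}
For $K\subset B$ compact and convex, there is a quasi-isomorphism
$\Ho_R(L,\F(K))\to\Gamma(\{\gu\}\times K;\Sh)$, compatible with restrictions.
\end{lem}
\begin{pf}
The sets $\beta S'\times V$ form a basis of neighborhoods of $\{\gu\}\times K$.
To a section $u$ of $\E_m$ associate the family
$u_z(w)=\eps_z^mu(z+\eps_zw)$. If $|x'-x|\le\delta(x)/4$, then $\delta(x')$ and
$\delta(x)$ are comparable, $a(x')\le a^*(x)$ and $a(x)\le a^*(x')$. So by (G2)
the sections of $\E_m$ on $\{\gu\}\times K$ are the families of smooth functions
each of whose derivatives satisfies a bound \eqref{fam}. The differentials
become $\bar\partial_w$ and the operators \eqref{act}.

It remains to solve $\bar\partial_wu_z=g_z$ for a family of
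$\bar\partial$-closed forms. We may take $V$ convex. Let $u_z$ be the solution
of minimal $L^2$ norm on $V$ (see \cite{Ho65}). By interior elliptic estimates,
each derivative of $u_z$ is bounded on a fixed smaller neighborhood of $K$ in
terms of finitely many derivatives of $g_z$ on $V$, with constants independent
of $z$. By (G1) the family $(u_z)$ satisfies the required bounds.
\end{pf}

\section{Microsupport and characteristic variety}

\subsection{The case of one operator}

We stay on a leaf at infinity over $z_0$. Take unitary coordinates $w=(w_1,w')$,
a hyperplane $\Pi=\{w_1=b\}$ and $0<\kappa\le1$. Following \cite{BS76}, a convex
set $K$ is \emph{$\kappa$-flat} if $w\in K$ and $\kappa|y-w'|\le|w_1-b|$ imply
$(b,y)\in K$. We define $\F_\Pi$ like $\F$, with functions on $\Pi$.

\begin{lem}\label{one}
Let $P\in R$ be homogeneous of degree $m$, with symbol not vanishing at
$(z_0,dw_1)$. If $\kappa$ is small enough, then for every $b$ and every compact
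convex $\kappa$-flat set $K\subset B$ the map
$$\F(K)\to\F(K)\oplus\F_\Pi(K\cap\Pi)^m,\qquad
u\mapsto\big(Pu,(\partial_1^ju|_\Pi)_{j<m}\big)$$
is bijective.
\end{lem}
\begin{pf}
After division by the leading coefficient, the operators \eqref{act} are
$\partial_1^m+\sum a_{k\alpha}\partial_1^{m-k}\partial_{w'}^\alpha$, where
$1\le k\le m$, $|\alpha|\le k$, and the $a_{k\alpha}$ are bounded on $B$
uniformly in $z$. Injectivity follows from Taylor expansion along $\Pi$.

For surjectivity, translate so that $b=0$. The sets
$V=K+\{|w_1|+\kappa|w'|<r\}$ are convex and $\kappa$-flat, and form a basis of
neighborhoods of $K$. Fix one, contained in $B$, on which the data are bounded.
Subtracting a polynomial in $w_1$ and shrinking $V$, we may assume that the
Cauchy data vanish. Let $g$ be the right-hand side.

Let $\mu(w)$ be $\kappa$ times the distance from $w'$ to the complement of the
slice $\{y;\,(w_1,y)\in V\}$. Then $\mu\le\kappa$. By flatness and convexity,
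$$\mu(sw_1,w')\ge\mu(w)+(1-s)|w_1|\qquad(0\le s\le1).$$
For $v\in\OO(V)$ put $\|v\|_k=\sup\mu^k|v|$ and $Iv=\int_0^{w_1}v\,dw_1$. The
inequality above and Cauchy's estimate on discs of radius $\mu/2\kappa$ give,
for $k\ge1$ and $j\ge2$,
$$\|Iv\|_k\le\|v\|_{k+1},\qquad
\|\partial_jv\|_{k+1}\le2^{k+1}\kappa\|v\|_k,\qquad
\|v\|_{k+1}\le\kappa\|v\|_k.$$
Hence $T=\sum a_{k\alpha}I^k\partial_{w'}^\alpha$ satisfies
$\|Tv\|_1\le C\kappa\|v\|_1$, where $C$ depends only on $P$. If
$C\kappa\le1/2$, then $u=I^m(1+T)^{-1}g$ solves the problem. On each compact
subset of $V$ it satisfies $|u|\le C'\sup_V|g|$, with $C'$ independent of $z$.
So $u$ defines an element of $\F(K)$.
\end{pf}

\subsection{Propagation}

\begin{prop}\label{ss}
At a point $p\in\widehat X$ of a leaf, every nonzero covector in the
microsupport of the restriction of $\Sh$ to the leaf belongs to the fiber of
$\Char\PP$ over $\pi(p)$.
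\end{prop}
\begin{pf}
For a leaf contained in $W$ this is \eqref{classical}. Consider a leaf at
infinity over $z_0$, a point $w_0\in B$, and $\zeta_0\ne0$ with
$(z_0,\zeta_0)\notin\Char\PP$. We may assume $\zeta_0=dw_1$. Let $\Sigma_0$ be
given by Lemma \ref{dev}, and choose $\kappa$ so that Lemma \ref{one} holds for
all $P\in\Sigma_0$. For small $\eta>0$ put
$$\gamma=\{\re w_1+|\im w_1|+\kappa|w'|\le0\},\qquad
H=\{\re(w-w_0)_1\ge-\eta\}.$$
For $a$ near $w_0$, the sets $K=H\cap(a+\gamma)$ and
$K'=\partial H\cap(a+\gamma)$ are compact convex subsets of $B$. Let
$\Pi=\partial H\cap\{\im w_1=\im a_1\}$. After a translation,
$\Pi=\{w_1=0\}$ and
$$K=\{\re w_1\ge0,\ \re w_1+|\im w_1|+\kappa|w'|\le r\}$$
for some $r>0$. So $K$ and $K'$ are $\kappa$-flat, and $K\cap\Pi=K'\cap\Pi$.

By Lemma \ref{one}, each $P\in\Sigma_0$ is surjective on $\F(K)$ and on
$\F(K')$, and restriction identifies the two kernels. By Lemmas \ref{dev} and
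\ref{leaf}, restriction from $K$ to $K'$ is a quasi-isomorphism on sections of
$\Sh$. We conclude by (S1).
\end{pf}

\begin{teo}\label{prop}
Let $\psi:\widehat W\to[0,\infty]$ be continuous and let $0<c_0<c_1$, with
$\{\psi\le c_1\}\subset\widehat X$. Suppose that $Z=\{c_0\le\psi\le c_1\}$ has
an open neighborhood $V$ such that $\psi$ is regular on $V\cap W$, and such that
the covectors $(z,\delta(z)\,d\psi(z))$, $z\in V\cap W$, lie in a compact subset
$\Lambda$ of $T^*X\setminus(\Char\PP\cup T^*_XX)$. Then
$$\Gamma(\{\psi\le c_1\};\Sh)\to\Gamma(\{\psi\le c_0\};\Sh)$$
is a quasi-isomorphism.
\end{teo}
\begin{pf}
Cover $Z$ by finitely many charts with centers in $V\cap W$. Choose regular
functions $\theta_1,\dots,\theta_M\ge0$, each compactly supported in the
intersection of $V$ with one chart, whose sum is at most $1$ and equals $1$ near
$Z$. Extend the sequence $(\theta_\nu)$ periodically. For a large integer $N$
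put $\eta=(c_1-c_0)/N$ and
$$g_\nu=c_0+\eta(\theta_1+\dots+\theta_\nu),\qquad K_\nu=\{\psi\le g_\nu\}
\qquad(0\le\nu\le MN).$$
Then $c_0\le g_\nu\le c_1$, $K_0=\{\psi\le c_0\}$ and $K_{MN}=\{\psi\le c_1\}$.
So it is enough to prove that $\RG_c(K_\nu\setminus K_{\nu-1};\Sh)=0$ for each
$\nu$.

The set
$K_\nu\setminus K_{\nu-1}=\{0<\psi-g_{\nu-1}\le\eta\theta_\nu\}$ lies in one
chart. By proper base change for $\beta S\times B\to\beta S$, it is enough to
prove the vanishing on each leaf of this chart. We apply Lemma \ref{lens} on the
intersection of the leaf with $V$, with $g=\psi-g_{\nu-1}$ and
$\theta=\eta\theta_\nu$. The set $C$ of that lemma is contained in $Z$.

Let $p\in Z$ be a point of the leaf. Since
$\eps_z/\delta(z+\eps_zw)\in[\frac15,\frac13]$, the covector
$(\pi(p),d_w\psi)$ lies in the compact set $[\frac15,\frac13]\cdot\Lambda$.
Since each full period of $(\theta_\nu)$ sums to $1$ near $Z$, we have
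$d_w(g_{\nu-1}+s\eta\theta_\nu)=O(\eta)$ at $p$, uniformly in $p$, $\nu$ and
$s\in[0,1]$. Hence, for $N$ large, $\pm d_w(g-s\theta)$ is nonzero and non
characteristic over $\pi(p)$. By Proposition \ref{ss} the hypothesis of Lemma
\ref{lens} is satisfied.
\end{pf}

\section{Cauchy-Kowalevskaya-Kashiwara theorem}

\subsection{Arbitrary growth conditions}

We first treat germs along $\widehat U$, and then propagate.

\begin{prop}\label{germ}
Suppose that $\overline U\subset X$ and that $Y$ is non characteristic on
$\overline U$. Then $\Gamma(\widehat U;\Sh)\to J^k(U)$ is a quasi-isomorphism
for large $k$.
\end{prop}
\begin{pf}
The construction of Section 3, with functions on $U$, gives a complex
$\mathcal J^k$ of soft sheaves on $\widehat U$ whose global sections are
$J^k(U)$. It is enough to show that $\Sh|_{\widehat U}\to\mathcal J^k$ is a
quasi-isomorphism on stalks. Cover $\widehat U$ by charts with centers in $U$.
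In such a chart $\widehat U$ is $\beta S\times(B\cap Y)$.

Consider a point $(\gu,w_0)\in\widehat U$ of a leaf at infinity over $z_0$. Put
$Q=\F(\{w_0\})$, and let $Q_Y$ be the analogous $R_Y$-module of families on $Y$.
By Lemma \ref{leaf}, on $\CC^n$ and on $Y$, we have to study
$\Ho_R(L,Q)\to\Ho_{R_Y}(L_Y^k,Q_Y)$. By Lemma \ref{trunc}, it is enough to prove
that
\begin{equation}\label{stalk}
\Ho_R(L,Q)\to\Ho_{R_Y}(L_Y,Q_Y)
\end{equation}
is a quasi-isomorphism. We argue by induction on $\ell$.

Let $X'=\{t_1=0\}$, with Rees ring $R'$ and module of families $Q_{X'}$. Let
$$\widehat Q=\Ho_{R'}(R/t_1R,Q_{X'}).$$
This is the $R$-module of sequences $(u_j)_{j\ge0}$ in $Q_{X'}$, and taking
normal derivatives along $X'$ is an $R$-linear map $Q\to\widehat Q$. Let $P\in
R$ be homogeneous of degree $m$, with symbol not vanishing at $(z_0,dt_1)$. For
$u\in\widehat Q$, the term $(Pu)_j$ is a unit times $u_{j+m}$, plus an
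$R'$-linear combination of $u_0,\dots,u_{j+m-1}$. So $P$ is surjective on
$\widehat Q$, and its kernel is identified with $Q_{X'}^m$ by the first $m$
terms. By Lemma \ref{one}, with $K=\{w_0\}$, the same is true on $Q$. Lemma
\ref{dev} now shows that
$$\Ho_R(L,Q)\to\Ho_R(L,\widehat Q)=\Ho_{R'}(L_{X'},Q_{X'})$$
is a quasi-isomorphism. If $\ell=1$, this is \eqref{stalk}. If $\ell>1$, Lemma
\ref{trunc} allows us to replace $L_{X'}$ by a homotopy equivalent filtered
system for which $Y$ is non characteristic, and the induction hypothesis
applies.

At a point $z_0\in U$ the same proof applies with $Q=\OO_{X,z_0}$ and $h=1$,
using the classical Cauchy-Kowalevskaya theorem instead of Lemma \ref{one}.
\end{pf}

\begin{teo}\label{main}
Let $\PP$ be a filtered system on $X$, let $\delta$ be a scale, and let $c>0$ be
such that $\overline\Omega_c\subset X$. Suppose that
\begin{equation}\label{hyp}
|\xi|\ge c|\tau|\quad\text{for all $(z;\tau,\xi)\in\Char\PP$ with
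$z\in\overline\Omega_c$.}
\end{equation}
Then, for every growth condition $\ga$, the morphism
$$\res:\Sol^\ga(\PP;\Omega_c)\to\Sol^\ga(\PP_Y;U)$$
is a quasi-isomorphism.
\end{teo}
\begin{pf}
Let $0<\eta<1$, let $\delta_\eta$ be the smooth function of Lemma \ref{smooth},
and put $\psi=|t|/\delta_\eta$. The ratio $\delta/\delta_\eta$ is uniformly
continuous and bounded above and below, so $\psi$ extends continuously to
$\widehat W$, with $\{\psi=0\}=\widehat U$. Let $0<c_0<c_1<c_2<c/(1+\eta)$ and
$V=\{c_0/2<\psi<c_2\}$. Then $V\cap W\subset\Omega_c$. On this set $\psi$ is
regular, and the covector
$$(\tau,\xi)=\delta_\eta\,d\psi=d|t|-\psi\,d\delta_\eta$$
satisfies $|\tau|=1$ and $|\xi|\le(1+\eta)c_2<c$. By \eqref{hyp}, Theorem
\ref{prop} applies. Letting $c_0\to0$, we find that
$\Gamma(K;\Sh)\to\Gamma(\widehat U;\Sh)$ is a quasi-isomorphism for
$K=\{\psi\le c_1\}$.

We have $\{\varphi\le(1-\eta)c_1\}\subset K\subset\{\varphi\le(1+\eta)c_1\}$. So
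$\{\varphi<c\}$ is exhausted by a sequence of such compact sets, each in the
interior of the next. The restriction maps between them are quasi-isomorphisms,
and they are surjective by softness. By \eqref{sections},
$\Sol^\ga(\PP;\Omega_c)\to\Gamma(\widehat U;\Sh)$ is a quasi-isomorphism.

By \eqref{hyp}, $Y$ is non characteristic on $\overline U$. Proposition
\ref{germ} shows that $\Sol^\ga(\PP;\Omega_c)\to J^k(U)$ is a quasi-isomorphism
for large $k$, and we conclude by Lemma \ref{jets}.
\end{pf}

\begin{oss}\rm
Let $n=2\ell$ and consider the equations $\partial_{t_j}u=\partial_{x_j}u$. Here
\eqref{hyp} holds with $c=1$, and the solution with initial value $u_0$ is
$u_0(x+t)$. If it is bounded by $a(x)$ on $\Omega_{3/4}$, then $|u_0|^*\le a$.
So the conclusion forces (G2) for holomorphic data. The same example shows that,
for the critical aperture, the bounds \eqref{est} can only be required on the
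smaller lenses.
\end{oss}

\subsection{Regularity up to the boundary}

We now enlarge the spaces $E_m$ to spaces $A_m$, in either of two ways.
\begin{itemize}
\item[(a)] Let $\ga,\gb$ be growth conditions with $\delta^N\gb\subset\ga$ for
some $N$. Define $A_m(\Omega_c)$ and $A_m(U)$ by replacing the bound in
\eqref{est} with $b(x)+\delta(x)^{-m-k}a(x)$, where $b\in\gb$ and $a\in\ga$.
\item[(b)] Let $\ga$ be rapid decay. Let $A_m(\Omega_c)$ consist of the
functions whose restriction to each $\Omega_{c'}$, $c'<c$, extends smoothly to
$\CC^n$, and let $A_m(U)=C^\infty(Y)|_U$.
\end{itemize}
In (a), the choice $\gb=O(1)$, $\ga=O(d_U^{\,s})$, with $s>0$ not an integer, is
the Hardy-Littlewood description of holomorphic functions of H\"older class
$C^s$ on a Lipschitz domain. Case (b) is that of Whitney functions. Here
$E_m\subset A_m$ because, after multiplication by a regular cut-off function, an
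element of $E_m$ extends smoothly by zero.

\begin{teo}\label{reg}
Theorem \ref{main} and Lemma \ref{jets} remain true when $E_m$ is replaced by
$A_m$ in Definition \ref{sol}.
\end{teo}
\begin{pf}
The proof of Lemma \ref{jets} is unchanged. Put $\overline A_m=A_m/E_m$. We
claim that Taylor expansion in $t,\bar t$ is an isomorphism
$$\overline A_m(\Omega_c)\iso\prod_{\alpha,\beta}t^\alpha\bar t^\beta\,
\overline A_{m+|\alpha|+|\beta|}(U).$$
In case (a) the product is finite, since $\overline A_j=0$ for $j\ge N$. The map
is surjective because $t^\alpha\bar t^\beta v(x)\in A_m(\Omega_c)$ for $v\in
A_{m+|\alpha|+|\beta|}(U)$. In case (b) it is surjective by Borel's lemma.

Suppose that $u$ has zero image. Expand $\nabla^ku$ in $t,\bar t$ at fixed $x$,
with remainder of order $M$. Since $|t|\le c\delta$, the polynomial part is
bounded by $\delta^{-m-k}a$ with $a\in\ga$. On $\Omega_{c'}$ the remainder is
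bounded by $\delta^Mb+\delta^{-m-k}a'$ in case (a), where we take $M=N$. In case
(b) it is $O(\delta^M)$, with $M$ arbitrary. Hence $u\in E_m(\Omega_c)$, and the
claim is proved.

The Dolbeault complex with coefficients in $\overline A_{m+p}(\Omega_c)$ is thus
a product of subcomplexes, indexed by the total degree in $\bar t$ and
$d\bar t$. Those of positive degree are exact, by the polynomial Poincar\'e
lemma. The one of degree zero is the complex of formal series in $t$. So $\res$
is a quasi-isomorphism for the quotients $\overline A_m$. It is one for $E_m$ by
Theorem \ref{main}, hence it is one for $A_m$.
\end{pf}

\subsection{Subanalytic sheaves}

Let $\T$ be a nonempty set of non decreasing functions
$(0,\infty)\to(0,\infty)$ such that, for $\omega,\omega'\in\T$, there is
$\omega''\in\T$ with $r\omega(r^2)+\omega'(r)=O(\omega''(r))$ as $r\to\infty$.
To a relatively compact subanalytic open set $V$ associate the smooth functions
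on $V$ each of whose derivatives is
$O(\omega(1/\operatorname{dist}(\cdot,X\setminus V)))$ for some $\omega\in\T$.
Let $\OO_X^\T$ be the Dolbeault complex of the associated subanalytic sheaf.

The powers $r^N$ give $\OO^t_X$, and the set of all $\omega$ gives
$R\rho_*\OO_X$. Other examples are the families $\exp((\log^+r)^N)$,
$\exp(r^N)$ and $\exp\exp(r^N)$. In the same way $\OO^{\rm w}_X$ comes from the
presheaf $V\mapsto C^\infty(X)|_V$, which gives the Whitney functions on the
basis of locally cohomologically trivial open sets (see \cite[\S6.2]{Pr07}).

\begin{cor}
Let $f:Y\hookrightarrow X$ be a closed submanifold of a complex manifold, non
characteristic for a coherent $\D_X$-module $\M$. Then \eqref{prelli} holds for
$\lambda={\rm w}$ and for every $\lambda=\T$.
\end{cor}
\begin{pf}
If $Y$ is a point, this is the classical theorem. Otherwise the statement is
local, so we may use the coordinates of Section 1 and a filtered resolution
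$\PP$ of $\M$. We may assume that $|\xi|\ge c|\tau|$ on $\Char\PP$, for some
$c>0$. By Lemma \ref{trunc}, the right-hand side of \eqref{prelli} is associated
with the complex of presheaves of solutions of $L^k_Y$, for large $k$. The
left-hand side is associated with the complex of presheaves whose value on $U$
is the inductive limit of the solution complexes on the subanalytic
neighborhoods of $U$ in $X$. The morphism is the truncated Taylor expansion.

Let $U\subset Y$ be a small subanalytic open set, so that $d_U\le1/2$. Each
$d_U^N$ is a scale. By \L ojasiewicz's inequality, the lenses
$\Omega^N=\{|t|<c\,d_U^N\}$ are cofinal among the subanalytic neighborhoods of
$U$. For $\lambda=\T$, let $\ga$ consist of the functions which are
$O(\omega(1/d_U))$ for some $\omega\in\T$. It is a growth condition for each
$d_U^N$, and $E_m(U)$ is the space of sections on $U$ of the presheaf defining
$\OO_Y^\T$. A section on $\Omega^N$ of the presheaf defining $\OO_X^\T$ lies in
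$E_m(\Omega^N)$. Conversely, an element of $E_m(\Omega^N)$ restricts to a
section on $\Omega^{N+1}$. So the morphism on $U$ is
$$\varinjlim_N\Sol^\ga(\PP;\Omega^N)\to J^k(U).$$
It is a quasi-isomorphism by Theorem \ref{main} and Lemma \ref{jets}. For
$\lambda={\rm w}$, argue in the same way with case (b) of Theorem \ref{reg}.
\end{pf}

In \cite{Pr07} the map $f$ may be any non characteristic morphism. That case
reduces to an embedding by the graph factorization and the formulas for smooth
maps in \cite[Corollaries A.3.7 and A.4.7]{Pr07}.

\begin{oss}\rm
Take $\delta=d_U$. The distance to $\partial\Omega_c$ is at most $\delta$ on
$\Omega_c$, and is comparable to $\delta$ on each smaller lens. So, for growth
of order $s\ge0$ or Gevrey growth, the inductive limit as $c\to0$ does not
change if growth is measured by the distance to the whole boundary of the lens,
as in \cite{GS16}. Theorem \ref{main} therefore solves the Cauchy problem in
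those spaces, for each fixed order.
\end{oss}

\subsection{The converse}

We test the estimates given by the open mapping theorem on exponential
solutions, as is usual in proofs of necessary conditions (see \cite{Ho63}).

\begin{teo}\label{conv}
Let $y\in X\cap Y$ and $(y;\tau_0,\xi_0)\in\Char\PP$, with $\tau_0\neq0$. Let
$s\ge0$. Every neighborhood of $y$ in $Y$ contains a semialgebraic open set $U$
such that, for $\delta=d_U$ and $\ga=O(\delta^{-s})$:
\begin{itemize}
\item[(i)] $\res$ is not a quasi-isomorphism for any $c>|\xi_0|/|\tau_0|$ with
$\overline\Omega_c\subset X$;
\item[(ii)] if $\xi_0=0$, the morphism
$\varinjlim_{c\to0}\Sol^\ga(\PP;\Omega_c)\to\Sol^\ga(\PP_Y;U)$ is not a
quasi-isomorphism either.
\end{itemize}
\end{teo}
\begin{pf}
Assume $y=0$ and put $\zeta_0=(\tau_0,\xi_0)$. Choose a unit vector
$\mathbf e\in Y$ with $\re\langle\xi_0,\mathbf e\rangle=0$. Write
$x=x_1\mathbf e+x'$, with $x_1\in\R$ and $x'$ orthogonal to $\mathbf e$ for the
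real scalar product. For small $r_0>0$ take the horn
$$U=\{0<x_1<r_0,\ |x'|<x_1^2\}.$$
Then $\delta(x)\le x_1^2$, and $\delta(r\mathbf e)/r^2\to1$ as $r\to0$.

(a) \emph{Estimates.} Let $C(c)$ be the complex of Fr\'echet spaces with terms
$\Sol^\ga(\PP;\Omega_c)^q\oplus\Sol^\ga(\PP_Y;U)^{q-1}$ and differential
$D(u,v)=(Du,\res u-Dv)$. It is exact if and only if $\res$ is a
quasi-isomorphism. Suppose that (i) or (ii) fails. Then there are
$c_0\ge c_1\ge c_2>|\xi_0|/|\tau_0|$ such that both maps
$C(c_0)\to C(c_1)\to C(c_2)$ are zero on cohomology. For (i) take all $c_j=c$.
For (ii), the space $Z$ of cocycles of $C(c_0)$ is the union of the projections
of the Fr\'echet spaces $\{(e,e')\in Z\times C(1/\nu);\,e=De'\text{ in
}C(1/\nu)\}$. By Baire's theorem and the open mapping theorem one of these
projections is surjective. This gives $c_1$, and likewise $c_2$.

Let $j=0,1$. By the open mapping theorem, for each continuous seminorm $p'$ on
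$C(c_{j+1})$ there is a continuous seminorm $p$ on $C(c_j)$ such that
\begin{equation}\label{open}
\text{each cocycle $e$ of $C(c_j)$ equals $De'$ in $C(c_{j+1})$, with }
p'(e')\le p(e)+1.
\end{equation}

(b) \emph{Symbols.} Write $\sigma^q(\zeta):\CC^{I_q}\to\CC^{I_{q+1}}$ for the
symbol at $z=0$. Let $q$ be the first degree in which this complex is not exact
at $\zeta_0$, and choose $v\in\ker\sigma^q(\zeta_0)$ outside the image of
$\sigma^{q-1}(\zeta_0)$. By exactness in degree $q-1$, the rank of
$\sigma^{q-1}$ is constant near $\zeta_0$. Cramer's rule then gives a row
$b=(b_i)_{i\in I_q}$ of polynomials with $b\,\sigma^{q-1}=0$ identically and
$b(\zeta_0)v\ne0$. So the polynomial
$g(\lambda)=\sum_i\lambda^{m_i}b_i(\lambda\zeta_0)v_i$ is not zero.

(c) \emph{Linear forms.} Choose $\eta>0$ and $c'<c_2$ with
$c'|\tau_0|>(1+\eta)^2|\xi_0|$. For small $r>0$ put $\eps=r^2$ and
$z_r=(\eps c'\bar\tau_0/|\tau_0|,\,r\mathbf e)$. These points lie in a fixed
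lens of aperture less than $c_2$. For $e\in C(c_2)^q$, let $(u_i)_{i\in I_q}$ be
the part of bidegree $(q,0)$ of its first component, and put
$$\Lambda_r(e)=\sum_i\eps^{s+m_i}\big(b_i(\eps\partial)u_i\big)(z_r).$$
Since $\delta(z_r)/\eps\to1$, the forms $\Lambda_r$ are equicontinuous. The
difference $\eps^{m_j-m_i}P_{ji}-\sigma_{ji}(0,\eps\partial)$ is an operator in
$\eps\partial$ whose coefficients, together with all their
$\eps\partial$-derivatives, are $O(r)$ for $|z|=O(r)$. As $b\,\sigma^{q-1}=0$,
there is a continuous seminorm $p_2$ on $C(c_2)$ with
$$|\Lambda_r(De)|\le r\,p_2(e).$$
Let $p_1$ on $C(c_1)$ correspond to $p_2$ by \eqref{open}, and enlarge it so
that $|\Lambda_r|\le p_1$. Let $p_0$ on $C(c_0)$ correspond to $p_1$.

(d) \emph{Test functions.} Take $\chi\in C_c^\infty((1/2,1+\eta))$ equal to $1$
near $1$. For $\lambda\ge1$ define $u_r$, of bidegree $(q,0)$, by
$$u_{r,i}(z)=\chi(x_1/r)\,\eps^{-s-m_i}\lambda^{m_i}v_i\,
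\exp(\lambda\langle\zeta_0,z\rangle/\eps),$$
and put $e_r=(u_r,0)\in C(c_0)$. On the support of $u_r$ we have
$\delta\le(1+\eta)^2\eps$, $|t|=O(\eps)$, $|z|=O(r)$ and
$\re\langle\xi_0,x\rangle\le(1+\eta)^2|\xi_0|\eps$. Since $s+m_i\ge0$, the
family $(e_r)$ is bounded for fixed $\lambda$. Without the factor $\chi$, $u_r$
would be holomorphic and killed by $\sigma^q(\partial)$. A derivative
$\eps\nabla$ falling on $\chi(x_1/r)$ gives a factor $\eps/r=r$. So for fixed
$\lambda$ every seminorm of $Du_r$ is $O(r)$. The seminorm $p_0$ involves only
finitely many derivatives of finitely many coefficients of $\res u_r$. Hence
$$\limsup_{r\to0}p_0(De_r)\le C\lambda^N\exp((1+\eta)^2\lambda|\xi_0|),$$
with $C$ and $N$ independent of $\lambda$.

(e) \emph{Conclusion.} By \eqref{open} there is $e'_r\in C(c_1)^q$ with
$De'_r=De_r$ and $p_1(e'_r)\le p_0(De_r)+1$. By \eqref{open} again,
$e_r-e'_r=De''_r$ in $C(c_2)$, where $p_2(e''_r)$ is bounded as $r\to0$. Thus
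$|\Lambda_r(e_r)|\le p_0(De_r)+1+O(r)$. On the other hand
$|\Lambda_r(e_r)|=|g(\lambda)|\exp(c'\lambda|\tau_0|)$. Letting $r\to0$, we
obtain
$$|g(\lambda)|\exp(c'\lambda|\tau_0|)\le
C\lambda^N\exp((1+\eta)^2\lambda|\xi_0|)+1.$$
This is false for large $\lambda$.
\end{pf}

\begin{cor}
Let $y\in X\cap Y$ and put
$$c(y)=\inf\{|\xi|/|\tau|;\ (y;\tau,\xi)\in\Char\PP,\ \tau\ne0\}\in[0,\infty].$$
\begin{itemize}
\item[(i)] If $0<c<c(y)$, then $\res$ is a quasi-isomorphism on $\Omega_c$ for
every scale supported close enough to $y$ and every growth condition.
\item[(ii)] If $c>c(y)$, this fails for $\ga=O(1)$ and $\delta=d_U$, with $U$
semialgebraic and arbitrarily close to $y$.
\item[(iii)] $Y$ is non characteristic at $y$ if and only if, for $\ga=O(1)$,
$\delta=d_U$ and all semialgebraic open sets $U$ close enough to $y$, the
morphism $\varinjlim_{c\to0}\Sol^\ga(\PP;\Omega_c)\to\Sol^\ga(\PP_Y;U)$ is a
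quasi-isomorphism.
\end{itemize}
\end{cor}
\begin{pf}
Since $\Char\PP$ is closed and conic, $c<c(y)$ implies \eqref{hyp} near $y$. For
the same reason, $c(y)>0$ if and only if $Y$ is non characteristic at $y$. Apply
Theorems \ref{main} and \ref{conv}.
\end{pf}

\begin{oss}\rm
The classical theorem has no such converse. The hypersurface $t=0$ is
characteristic for $t\partial_t+1$, yet this operator is bijective on both
convergent and formal power series in $t$.
\end{oss}

\appendix
\section{Appendix}

\subsection{Whitney coverings}

The two lemmas below are variants of Whitney's decomposition and of the
regularized distance (see \cite[Chapter VI]{St70}).

\begin{lem}\label{cover}
Every $A\subset W$ contains a finite union $A_0$ of sparse sets such that the
balls $B(z,\delta(z)/8)$, $z\in A_0$, cover $A$.
\end{lem}
\begin{pf}
Let $A_0\subset A$ be maximal such that the balls $B(z,\delta(z)/20)$ are
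disjoint. For $z'\in A$ there is $z\in A_0$ with
$|z-z'|<(\delta(z)+\delta(z'))/20$. Hence $|z-z'|<2\delta(z)/19<\delta(z)/8$. If
two balls $B(z,\delta(z)/2)$ meet, their radii differ by a factor at most $3$.
Comparing volumes, each of these balls with center in $A_0$ meets a bounded
number of the others. So they can be colored with finitely many colors in such a
way that balls of the same color are disjoint.
\end{pf}

For $A=U$ and $A_0=\{x_j\}$, we call $B_j=Y\cap B(x_j,\delta(x_j)/4)$ the
\emph{Whitney balls}. They have bounded overlap, and there is a partition of
unity $(\theta_j)$ on $U$ subordinate to them with
$|\nabla^k\theta_j|\le C_k\delta^{-k}$.

\begin{lem}\label{smooth}
For each $\eta>0$ there is a smooth function $\delta_\eta$ on $U$ such that
$|\delta_\eta-\delta|\le\eta\delta$, $|d\delta_\eta|\le1+\eta$, and
$\delta^{k-1}\nabla^k\delta_\eta$ is bounded for each $k$.
\end{lem}
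\begin{pf}
Let $\delta_j$ be the convolution of $\delta$ with a standard mollifier of
radius $r\delta(x_j)$. Then $|\delta_j-\delta|\le r\delta(x_j)$,
$|d\delta_j|\le1$, and $|\nabla^k\delta_j|\le C_k(r\delta(x_j))^{1-k}$ for
$k\ge1$. Put $\delta_\eta=\sum_j\theta_j\delta_j$. Since
$$d\delta_\eta=\sum_j\theta_j\,d\delta_j+\sum_j(\delta_j-\delta)\,d\theta_j,$$
we have $|d\delta_\eta|\le1+Cr$. All the assertions hold for $r$ small enough.
\end{pf}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{BS76} J.-M. Bony, P. Schapira, \emph{Propagation des singularit\'es
analytiques pour les solutions des \'equations aux d\'eriv\'ees partielles},
Ann. Inst. Fourier 26 (1976), 81--140.
\bibitem{DA93} A. D'Agnolo, \emph{Domaine d'existence pour le probl\`eme de
Cauchy en th\'eorie des faisceaux}, J. Math. Pures Appl. 72 (1993).
\bibitem{GS16} S. Guillermou, P. Schapira, \emph{Construction of sheaves on the
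subanalytic site}, Ast\'erisque 383 (2016); arXiv:1212.4326.
\bibitem{GV} S. Guillermou, C. Viterbo, \emph{The singular support of sheaves is
$\gamma$-coisotropic}, Geom. Funct. Anal. 34 (2024).
\bibitem{HLT} Y. Hamada, J. Leray, A. Takeuchi, \emph{Prolongements analytiques
de la solution du probl\`eme de Cauchy lin\'eaire}, J. Math. Pures Appl. 64
(1985).
\bibitem{Ho63} L. H\"ormander, \emph{Linear partial differential operators},
Springer, 1963.
\bibitem{Ho65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for
the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.
\bibitem{Ka70} M. Kashiwara, \emph{Algebraic study of systems of partial
differential equations}, Thesis, Tokyo, 1970; M\'em. Soc. Math. France 63
(1995).
\bibitem{Ka03} M. Kashiwara, \emph{$D$-modules and microlocal calculus}, Amer.
Math. Soc., 2003.
\bibitem{KMS} M. Kashiwara, T. Monteiro Fernandes, P. Schapira,
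\emph{Micro-support and Cauchy problem for temperate solutions of regular
$\D$-modules}, arXiv:math/0012088.
\bibitem{KS90} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer,
1990.
\bibitem{KS01} M. Kashiwara, P. Schapira, \emph{Ind-sheaves}, Ast\'erisque 271
(2001).
\bibitem{KS03} M. Kashiwara, P. Schapira, \emph{Microlocal study of ind-sheaves
I: micro-support and regularity}, Ast\'erisque 284 (2003); arXiv:math/0108065.
\bibitem{MF08} T. Monteiro Fernandes, \emph{Microsupport of tempered solutions
of $\D$-modules associated to smooth morphisms}, arXiv:0808.0887.
\bibitem{Na41} M. Nagumo, \emph{\"Uber das Anfangswertproblem partieller
Differentialgleichungen}, Japan. J. Math. 18 (1941), 41--47.
\bibitem{Pr07} L. Prelli, \emph{Specialization and microlocalization of
subanalytic sheaves}, arXiv:math/0702459.
\bibitem{Pr08} L. Prelli, \emph{Cauchy-Kowaleskaya-Kashiwara theorem with growth
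conditions}, arXiv:0804.0576.
\bibitem{RRS} V. Rabinovich, S. Roch, B. Silbermann, \emph{Limit operators and
their applications in operator theory}, Birkh\"auser, 2004.
\bibitem{Sa26} R. Sakamoto, \emph{Strong regularity and microsupport estimates
for multi-microlocalizations of subanalytic sheaves}, arXiv:2603.10820.
\bibitem{Sa48} P. Samuel, \emph{Ultrafilters and compactification of uniform
spaces}, Trans. Amer. Math. Soc. 64 (1948), 100--132.
\bibitem{St70} E. M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton Univ. Press, 1970.
\bibitem{Wa85} W. Walter, \emph{An elementary proof of the Cauchy-Kowalevsky
theorem}, Amer. Math. Monthly 92 (1985), 115--126.
\end{thebibliography}

\end{document}
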